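\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm,booktabs}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{question*}{Question}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Dfn}[1]{\emph{#1}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\dist}{dist}

\title{On quivers that bound the global dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Happel and Zacharia posed the problem of deciding whether the algebras of finite global dimension with a given quiver have bounded dimension and bounded global dimension. We solve it for all but finitely many quivers with two vertices, and for all but finitely many connected symmetric quivers. For two vertices with $p$ and $q$ arrows in the two directions and $pq\geq 36$, the bounds exist exactly when $p=1$ or $q=1$. The algebras that show this cannot be monomial. We also determine the quivers all of whose finite coverings admit such bounds.
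\end{abstract}

\maketitle

\section{Introduction}

The \Dfn{global dimension} of a finite-dimensional algebra is the largest length of a minimal projective resolution of a module. When it is finite, one would like to estimate it from simpler data. Schofield showed that the vector space dimension of the algebra suffices~\cite{Sch}. The number of simple modules does not, by examples of Green~\cite{Gre}, and neither does the Loewy length, by examples of Kirkman and Kuzmanovich~\cite{KK}. Both families have only two simple modules, but their number of arrows grows with the global dimension. The same is true of the later families of Liu and Yang~\cite{LY} and of Orlov~\cite{Orl}.

These examples led Happel and Zacharia to fix the whole quiver. Let $K$ be an algebraically closed field and let $Q$ be a finite quiver without loops. Following~\cite{HZ}, put
\[
d(Q)=\sup\dim_K KQ/I\qquad\text{and}\qquad g(Q)=\sup\gldim KQ/I,
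\]
where $I$ ranges over the admissible ideals with $\gldim KQ/I<\infty$. By Schofield's theorem, $g(Q)$ is finite if $d(Q)$ is. In \cite[Questions~4.3]{HZ} it is asked whether $d(Q)$ is finite and whether the converse implication holds. This article is about the following form of the problem.

\begin{question*}
For which quivers $Q$ are $d(Q)$ and $g(Q)$ finite?
\end{question*}

We recall three earlier results, all surveyed in~\cite{HZ}.
\begin{enumerate}
\item Existence: every quiver without loops carries an algebra of global dimension at most two. This is due to Dlab and Ringel and was rediscovered by Poettering~\cite{Poe}.
\item Nakayama algebras: an oriented cycle with $n\geq2$ vertices has finite $d(Q)$, and $g(Q)=2n-2$, by Gustafson~\cite{Gus}.
\item Quasi-hereditary algebras: both suprema become finite if only quasi-hereditary algebras are admitted, by work of Dlab and Ringel.
\end{enumerate}

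Our first main result shows that a modest supply of paths rules out any bound. A path is \Dfn{simple} if it visits no vertex twice. Different simple paths are allowed to share arrows.

\begin{theorem}\label{thm:paths}
Let $i\neq j$ be vertices of a quiver $Q$ without loops. Suppose that there are $p\geq2$ simple paths from $i$ to $j$ and $q\geq2$ simple paths from $j$ to $i$, with $pq\geq36$. Then $d(Q)=g(Q)=\infty$.
\end{theorem}

The condition $p,q\geq2$ cannot be dropped. For $n\geq2$, the \Dfn{thick cycle} with multiplicities $m_1,\dots,m_n\geq1$ has vertex set $\ZZ/n\ZZ$ and $m_i$ arrows from $i$ to $i+1$. For $n=2$ these are the strongly connected quivers with two vertices and no loops.

\begin{theorem}\label{thm:cycles}
For a thick cycle $Q$ with $m_1\cdots m_n\geq36$, the following are equivalent.
\begin{enumerate}
\item $d(Q)$ is finite.
\item $g(Q)$ is finite.
\item At most one of the $m_i$ exceeds $1$.
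\end{enumerate}
\end{theorem}

A quiver is \Dfn{balanced} if every vertex has as many incoming as outgoing arrows. It is \Dfn{symmetric} if it has as many arrows from $i$ to $j$ as from $j$ to $i$ for all $i,j$, as does the quiver of any algebra with a duality fixing the simple modules.

\begin{theorem}\label{thm:balanced}
There is a constant $N$ such that $d(Q)=g(Q)=\infty$ for every connected balanced quiver without loops with $|Q_1|-|Q_0|\geq N$. In particular, only finitely many connected symmetric quivers without loops have finite $g(Q)$. They all have fewer than $20$ vertices.
\end{theorem}

If we pass to coverings, no exceptions remain, and Gustafson's theorem accounts for all the positive cases.

\begin{theorem}\label{thm:covers}
For a quiver $Q$ without loops, the following are equivalent.
\begin{enumerate}
\item No two distinct oriented cycles of $Q$ have a common vertex.
\item Every finite covering $\tilde Q$ of $Q$ has finite $d(\tilde Q)$.
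\item Every finite covering $\tilde Q$ of $Q$ has finite $g(\tilde Q)$.
\end{enumerate}
In this case $g(\tilde Q)\leq2|\tilde Q_0|-2$ for all $\tilde Q$. Otherwise some covering of degree six has $g(\tilde Q)=\infty$.
\end{theorem}

These results are not a classification of all quivers. In particular, thirty quivers with two vertices remain undecided, see Remark~\ref{rem:open}. We also do not know whether $g(Q)<\infty$ implies $d(Q)<\infty$ outside the classes above.

For monomial algebras we use an idea of Kl\'asz, Marczinzik, Mellit, Rubey and Stump~\cite{KMMRS}. They attach a tree to a linear Nakayama algebra, and read off a projective dimension from the place where two branches of the tree meet. In Section~\ref{sec:monomial} we apply this along the paths of a monomial algebra with two simple modules. We find that a minimal relation of length three or more is incompatible with finite global dimension, so monomial algebras cannot prove Theorem~\ref{thm:paths}. The trees also illustrate the obstruction, and one binomial relation removes it. In Section~\ref{sec:two} the resulting cubic relations become the arrows of a second algebra, and the construction can be repeated without enlarging the quiver. There the main tool is an exact functor. Section~\ref{sec:general} passes from two vertices to general quivers.

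\section{Preliminaries on quiver algebras and trees}\label{sec:prelim}

\subsection{Algebras of finite global dimension}

All quivers are finite, with vertex set $Q_0$ and arrow set $Q_1$. Paths are composed from left to right, and $e_i$ is the trivial path at $i$. An \Dfn{algebra on $Q$} is an algebra $A=KQ/I$ with $I$ admissible. It is \Dfn{monomial} if $I$ is generated by paths. Modules are finitely generated right modules, $S_i$ is the simple module at $i$, and $\Omega M$ is the kernel of a projective cover of $M$. The global dimension of $A$ is the maximum of the numbers $\pdim S_i$.

We call $Q$ \Dfn{unbounded} if $g(Q)=\infty$. We write $Q_{p,q}$ for the quiver with vertices $1$ and $2$, with $p$ arrows $1\to2$ and $q$ arrows $2\to1$. The following facts will be used.

\begin{theorem}\label{thm:known}
Let $A$ be an algebra on a quiver with $n$ vertices.
\begin{enumerate}
\item If $\gldim A$ is finite, it is bounded by a function of $\dim_KA$. Hence $d(Q)=\infty$ for every unbounded quiver $Q$.
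\item If $\gldim A$ is finite, then $\rad A$ lies in the span $[A,A]$ of the commutators.
\item If $A$ is a Nakayama algebra of finite global dimension, then $\gldim A\leq2n-2$ and the Loewy length of $A$ is at most $2n-1$.
\item If $A$ is a triangular matrix algebra with diagonal blocks $A'$ and $A''$, then
\[
\max\{\gldim A',\gldim A''\}\leq\gldim A\leq\gldim A'+\gldim A''+1.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
See \cite{Sch}, \cite{Len}, \cite{Gus} and \cite[Section~III.2]{ARS}, respectively.
\end{proof}

\subsection{The tree of a path}

Let $A$ be a monomial algebra and let $\pi=\alpha_1\cdots\alpha_m$ be a path in its quiver, possibly zero in $A$. Write $\pi[i,j]=\alpha_{i+1}\cdots\alpha_j$. For $0\leq i\leq m$, let $f(i)$ be the least $j>i$ such that $\pi[i,j]=0$ in $A$. Put $f(i)=m+1$ if there is no such $j$, and put $f(m+1)=m+1$.

The numbers $f(i)-i$ for $0\leq i\leq m$ form the Kupisch series of a linear Nakayama algebra $A_\pi$. Its tree $\tau(A_\pi)$ in the sense of~\cite{KMMRS} has vertices $0,\dots,m+1$ and root $m+1$, and the parent of $i\leq m$ is $f(i)$. Define
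\[
u_0=0,\qquad u_1=1,\qquad u_{t+2}=f(u_t).
\]
The even and the odd terms are the branches from $0$ and from $1$ towards the root. The sequence is weakly increasing because $f$ is. Let $\delta(\pi)$ be the largest $t$ with $u_0<u_1<\dots<u_{t+1}$. By \cite[Lemma~3.3]{KMMRS} and its proof,
\[
\delta(\pi)=\dist_{\tau(A_\pi)}(0,1)-1=\pdim_{A_\pi}S_0.
\]

The next statement is the resolution of Green, Happel and Zacharia~\cite{GHZ}, expressed through these trees.

\begin{proposition}\label{prop:tree}
Let $A$ be a monomial algebra, let $i$ be a vertex and let $t\geq1$. The indecomposable summands of $\Omega^tS_i$ are, up to isomorphism, the right ideals $\pi[u_{t-1},u_t]A$, where $\pi$ starts at $i$ and $\delta(\pi)\geq t$. In particular,
\[
\gldim A=\sup_\pi\delta(\pi).
\]
\end{proposition}

\begin{proof}
For $t=1$ this says that $\rad e_iA$ is the direct sum of the modules $\alpha A$ for the arrows $\alpha$ starting at $i$.

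Suppose that $\delta(\pi)\geq t$ and put $\rho=\pi[u_{t-1},u_t]$. This path is non-zero because $u_t<f(u_{t-1})$. The module $\Omega(\rho A)$ is the direct sum of the modules $\rho'A$, where $\rho'$ ranges over the non-zero paths starting at the end of $\rho$ such that $\rho\rho'=0$ and no proper prefix of $\rho'$ has this property. If $\delta(\pi)\geq t+1$, then $\pi[u_t,u_{t+1}]$ is such a path.

Conversely, given such a $\rho'$, let $\pi'=\pi[0,u_t]\rho'$ and let $m'$ be its length. The sequence of $\pi'$ begins with $u_0,\dots,u_t,m',m'+1$. Thus $\delta(\pi')=t+1$, and $\rho'$ has the required form.
\end{proof}

\begin{example}\label{ex:quadratic}
Suppose that all minimal relations of $A$ have length two. Call a path \Dfn{critical} if all its subpaths of length two are zero. Let $t\geq1$ be the length of the longest critical prefix of $\pi$. Then $u_j=j$ for $j\leq t$ and $f(t-1)=f(t)$, so $\delta(\pi)=t$. Hence $\gldim A$ is the supremum of the lengths of the critical paths.

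For instance, let $p,q\geq1$ and declare all paths $2\to1\to2$ in $Q_{p,q}$ to be zero. This gives an algebra of global dimension two.
\end{example}

\section{Monomial algebras with two simple modules}\label{sec:monomial}

In this section we show that monomial algebras on $Q_{p,q}$ obey a bound.

\begin{theorem}\label{thm:monomial}
Let $p\leq q$ and let $A$ be a monomial algebra of finite global dimension on $Q_{p,q}$. Then all minimal relations of $A$ have length two, and $\gldim A\leq2p+1$.
\end{theorem}

\begin{proof}
We prove the first claim by induction on the number of arrows, which we may assume to be positive. By Proposition~\ref{prop:tree} there is a non-zero path $\rho$ of positive length such that $\rho A$ is projective. This means that $\rho\rho'\neq0$ for every non-zero path $\rho'$ starting at the end of $\rho$. The last arrow $\alpha$ of $\rho$ has the same property. So no minimal relation starts with $\alpha$.

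Suppose that $\eta\alpha\neq0$ for some arrow $\eta$. As there are only two vertices, $\eta\alpha$ is a closed path. Let $c\geq3$ be the length of the shortest zero prefix of $\eta\alpha\eta\alpha\cdots$, and consider the tree of $\pi=(\eta\alpha)^n$. Since no minimal relation starts with $\alpha$, we have
\[
f(i)=2\lceil i/2\rceil+c
\]
whenever the right-hand side is at most $2n$. In this range, $j-i\geq2$ implies $f(j)-f(i)\geq2$. Moreover, $u_2-u_1=c-1\geq2$ and $u_3-u_2=2$ for large $n$. So the two branches do not meet in this range, and $\delta((\eta\alpha)^n)$ tends to infinity with $n$. This contradicts Proposition~\ref{prop:tree}.

Thus the minimal relations containing $\alpha$ are exactly the paths $\eta\alpha$. The others are the minimal relations of $A/(\alpha)$. A path avoiding $\alpha$ has the same tree over both algebras, so $A/(\alpha)$ has finite global dimension. The first claim follows by induction.

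If a critical path contained an arrow twice, repeating a closed subpath would give arbitrarily long critical paths. So the arrows of a critical path are distinct, and there are at most $2p+1$ of them. Now apply Example~\ref{ex:quadratic}.
\end{proof}

The following example shows the obstruction and how it can be avoided. It motivates the next section but is not needed for the proofs.

\begin{example}\label{ex:binomial}
Take arrows $v,w\colon1\to2$ and $r,b\colon2\to1$, with relations $bv$, $wb$, $rw$ and $rvb$. If we add the relation $vr$, then along $rvbv\,rvbv\cdots$ the two branches are
\[
0,3,5,8,11,\dots\qquad\text{and}\qquad1,4,7,9,12,\dots,
\]
and they never meet. If we add $wr$ instead, then along $rw\,rw\cdots$ they are the even and the odd numbers.

Now add $(v+w)r$, so that neither $vr$ nor $wr$ vanishes. The resulting algebra $A$ has dimension $12$. The module $vA$ is projective, and
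\[
\Omega(bA)\cong vA,\qquad\Omega(wA)\cong bA,\qquad\Omega(rA)\cong wA\oplus bA.
\]
Hence $\pdim S_2=4$ and $\pdim S_1=5$, although $rvb$ is a minimal relation of length three. Up to conventions, $A$ belongs to the family defined by configurations of subspaces in~\cite{Orl}.
\end{example}

\section{The global dimension of algebras with two simple modules}\label{sec:two}

In this section we prove that $Q_{4,8}$ is unbounded. The plan is to keep paths such as $rvb$ alive and use them as the arrows of another algebra.

\subsection{Substituting paths for arrows}

Let $Q$ and $Q'$ be quivers with the same vertices. A \Dfn{frame} consists of the following data:
\begin{itemize}
\item a quotient $\hat A$ of $KQ$ by relations that are homogeneous of length at least two;
\item a homomorphism $\sigma\colon KQ'\to\hat A$ that fixes each $e_i$ and sends each arrow to a path of positive length;
\item finite sets $X$ and $Y$ of paths of $Q$, both containing the trivial paths, and a set $E$ of arrows of $Q$.
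\end{itemize}
We require three properties.
\begin{enumerate}
\item[(F1)] The products $x\sigma(\beta)y$ form a basis of $\hat A$, where $x\in X$, $y\in Y$, and $\beta$ is a path of $Q'$ from the end of $x$ to the start of $y$.
\item[(F2)] For each arrow $\alpha$ of $Q$ and each $x\in X$, there is $\xi$ in the span of $X\sigma(KQ')$ with $\alpha x\sigma(\gamma)=\xi\sigma(\gamma)$ for all arrows $\gamma$ of $Q'$. Likewise, for each $\alpha$ and each $y\in Y$, there is $\eta$ in the span of $\sigma(KQ')Y$ with $\sigma(\gamma)y\alpha=\sigma(\gamma)\eta$ for all $\gamma$.
\item[(F3)] The basis elements with $x$ non-trivial span $\sum_{\alpha\in E}\alpha\hat A$. Moreover, $\sigma(\gamma)\alpha=0$ for all $\alpha\in E$ and all arrows $\gamma$ of $Q'$.
\end{enumerate}
The factorisation in (F1) is in the spirit of the twisted tensor products in~\cite{Orl}, and of Lazard elimination in free monoids.

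Fix a frame and an algebra $B=KQ'/I'$ on $Q'$, with radical $J_B$. Let $A$ be the quotient of $\hat A$ by the ideal generated by $\sigma(I')$.

\begin{lemma}\label{lem:basis}
$A$ is an algebra on $Q$, and $\sigma$ identifies $B$ with a subalgebra of $A$. If $\beta$ runs through a basis of $B$ consisting of paths, then the composable products $x\beta y$ form a basis of $A$.
\end{lemma}

\begin{proof}
Every element of $I'$ is a combination of non-trivial paths. By (F2), the span of $X\sigma(I')Y$ is therefore closed under multiplication by arrows on both sides. So it is the ideal generated by $\sigma(I')$, and the statements about $B$ and the basis follow from (F1).

All relations of $A$ are combinations of paths of length at least two. Since $\hat A$ is graded by length, a long path is a combination of long basis elements $x\sigma(\beta)y$. For these $\beta$ is long and hence lies in $I'$. So the ideal of relations is admissible.
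\end{proof}

Put $H=\sum_{\alpha\in E}\alpha A$ and $Z=A/H$. By (F3), we have $J_BH=0$, and $H$ is spanned by the basis elements with $x$ non-trivial. It follows that $J_BA$ is spanned by the basis elements with $x$ trivial and $\beta$ non-trivial. In particular,
\begin{equation}\label{eq:disjoint}
H\cap J_BA=0.
\end{equation}
The $B$-$A$-bimodule $Z$ has the basis $\beta y$, so it is projective as a left $B$-module. Hence the functor
\[
F=-\otimes_BZ
\]
from $B$-modules to $A$-modules is exact. Write $Z_i=e_iZ=F(e_iB)$. By~\eqref{eq:disjoint}, the projection $A\to Z$ identifies $e_iJ_BA$ with $F(e_iJ_B)$.

\begin{lemma}\label{lem:syzygy}
Let $M$ be a $B$-module with projective cover $P=\bigoplus_i(e_iB)^{n_i}$. Then
\[
\Omega F(M)\cong F(\Omega M)\oplus\bigoplus_i(e_iH)^{n_i}.
\]
Consequently, for $M\neq0$,
\[
\pdim_BM\leq\pdim_AF(M)\leq\pdim_BM+\pdim_AZ.
\]
The first inequality is strict if $\pdim_BM$ is finite and all $e_iH$ are non-zero.
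\end{lemma}

\begin{proof}
Put $\tilde P=\bigoplus_i(e_iA)^{n_i}$ and $\tilde H=\bigoplus_i(e_iH)^{n_i}$, so that $F(P)=\tilde P/\tilde H$. The submodule $\bigoplus_i(e_iJ_BA)^{n_i}$ of $\tilde P$ maps isomorphically onto $F(\rad P)$, which contains $F(\Omega M)$. So the kernel of $\tilde P\to F(P)\to F(M)$ is the direct sum of $\tilde H$ and a copy of $F(\Omega M)$. This kernel lies in $\rad\tilde P$. Thus $\tilde P$ is a projective cover of $F(M)$, which proves the formula. It also shows that $F(M)\neq0$ for $M\neq0$.

By induction, $F(\Omega^tM)$ is a summand of $\Omega^tF(M)$. This gives the first inequality. If $\Omega^tM\neq0$ and all $e_iH$ are non-zero, then $\Omega F(\Omega^tM)\neq0$ by the formula, so $\pdim F(M)>t$. For the second inequality, apply $F$ to a minimal projective resolution of $M$.
\end{proof}

\subsection{A frame with two vertices}

Fix positive integers $p,a,m,c$. Let $Q=Q_{p+2m,\,a+c}$ have the arrows
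\[
s_1,\dots,s_p,\ v_1,\dots,v_m,\ w_1,\dots,w_m\colon1\to2,
\qquad
r_1,\dots,r_a,\ b_1,\dots,b_c\colon2\to1.
\]
Let $\hat A$ be the quotient of $KQ$ by the relations
\begin{equation}\label{eq:relations}
b_jv_k,\qquad w_kb_j,\qquad r_iw_k,\qquad(v_k+w_k)r_i,\qquad r_is_h,\qquad s_hb_j,
\end{equation}
for all values of the indices. Let $Q'=Q_{p,\,amc}$ have the arrows $s_h\colon1\to2$ and $t_{ikj}\colon2\to1$, and put
\[
\sigma(s_h)=s_h,\qquad\sigma(t_{ikj})=r_iv_kb_j.
\]
Finally, let $E$ consist of the arrows $v_k$ and $b_j$, and let
\[
X=\{e_1,\ e_2,\ v_k,\ b_j,\ v_kb_j\},\qquad
Y=\{e_1,\ e_2,\ w_k,\ r_i,\ r_iv_k\}.
\]
We omit indices when a statement holds for all of them.

\begin{lemma}\label{lem:frame}
These data form a frame.
\end{lemma}

\begin{proof}
In $\hat A$ we have $r_iv_kr_{i'}=-r_iw_kr_{i'}=0$. Consider the reduction rules $w_kr_i\mapsto-v_kr_i$ and
\[
bv,\ wb,\ rw,\ rs,\ sb,\ rvr\ \mapsto\ 0.
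\]
They terminate, since the first rule lowers the number of letters $w$. The ambiguities involving the first rule are $rwr$, $wrw$, $wrs$ and $wrvr$. In each case both reductions lead to zero. By the diamond lemma~\cite{Ber}, the irreducible paths form a basis of $\hat A$.

In an irreducible path, $s$ can only be followed by $r$, the letter $r$ only by $v$, and $b$ only by $s$ or $w$. Nothing follows $w$. A letter $v$ that is not the first letter is preceded by $r$, so it can only be followed by $b$.

An irreducible path without $r$ and $s$ is thus a subpath of some $vbw$, and it has a unique expression $xy$. In any other irreducible path, the part before the first $r$ or $s$ belongs to $X$. It is followed by alternating blocks $s$ and $rvb$, and then by a remainder in $Y$. Conversely, all composable products $x\sigma(\beta)y$ are irreducible, and the factorisation is unique. This proves (F1).

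For (F2), note that $\sigma(\gamma)$ is a letter $s$ if $\gamma$ goes from $1$ to $2$, and a path $rvb$ if $\gamma$ goes from $2$ to $1$. The following tables give $\xi$ and $\eta$ in all cases where they are non-zero.
\[
\begin{array}{ccc}
\toprule
\alpha&x&\xi\\
\midrule
b_j&e_1&b_j\\
v_k&e_2&v_k\\
w_k&e_2&-v_k\\
s_h&e_2&\sigma(s_h)\\
v_k&b_j&v_kb_j\\
r_i&v_kb_j&\sigma(t_{ikj})\\
\bottomrule
\end{array}
\qquad\qquad
\begin{array}{ccc}
\toprule
y&\alpha&\eta\\
\midrule
e_1&w_k&w_k\\
e_1&s_h&\sigma(s_h)\\
e_2&r_i&r_i\\
r_i&v_k&r_iv_k\\
r_iv_k&b_j&\sigma(t_{ikj})\\
\bottomrule
\end{array}
\]
Every other product $\alpha x\sigma(\gamma)$ or $\sigma(\gamma)y\alpha$ contains one of $bv$, $wb$, $rw$, $rs$, $sb$, $rvr$, or it contains $bwr=-bvr$. So it is zero.

The basis elements starting at $2$ have $x\in\{e_2,b_j\}$. Multiplying them by $v_k$ gives those with $x\in\{v_k,v_kb_j\}$. The basis elements starting at $1$ have $x\in\{e_1,v_k,v_kb_{j'}\}$. Multiplying them by $b_j$ gives those with $x=b_j$, or zero. Together with $sb=0$ and $rvb\cdot v=0$, this proves (F3).
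\end{proof}

\begin{proposition}\label{prop:step}
Let $B$ be an algebra on $Q_{p,\,amc}$ of finite global dimension $g$. Then the associated algebra $A$ on $Q_{p+2m,\,a+c}$ satisfies
\[
g+1\leq\gldim A\leq g+4.
\]
\end{proposition}

\begin{proof}
We use the basis from Lemma~\ref{lem:basis} throughout. We have $e_1H=\bigoplus_kv_kA$ and $e_2H=\bigoplus_jb_jA$. Left multiplication induces isomorphisms
\begin{equation}\label{eq:isos}
e_2A\cong v_kA,\qquad Z_1\cong b_jA,\qquad Z_1\cong v_kb_jA,\qquad Z_2\cong w_kA.
\end{equation}
The first three follow from the last paragraph of the preceding proof. For the fourth, $w_k$ annihilates $e_2H$. The remaining basis elements of $e_2A$ are $e_2$ and paths $\pi$ starting with a letter $r$. They are sent to the linearly independent elements $w_k$ and $-v_k\pi$.

It follows that $\pdim Z_1=1$ and $\pdim Z_2=2$. By Lemma~\ref{lem:syzygy}, every non-zero $B$-module $M$ satisfies
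\begin{equation}\label{eq:pd}
\pdim M+1\leq\pdim F(M)\leq\pdim M+2.
\end{equation}
This proves the lower bound.

For the upper bound, we write $S_i'$ for the simple $B$-modules and note that $g\geq1$. Sorting the basis elements gives decompositions of vector spaces
\begin{align}
e_1A&=\langle e_1,v_k\rangle\oplus\bigoplus_kw_kA\oplus e_1J_BA\oplus\bigoplus_{k,j}v_kb_jA,\label{eq:P1}\\
e_2A&=\langle e_2,r_i,r_iv_k\rangle\oplus e_2J_BA\oplus\bigoplus_jb_jA,\label{eq:P2}
\end{align}
where angle brackets denote the span over all indices. By~\eqref{eq:P2}, we have $\Omega S_2=U\oplus\bigoplus_jb_jA$, where
\[
U=\sum_ir_iA=\langle r_i,r_iv_k\rangle\oplus e_2J_BA.
\]

We compute the kernel of the projective cover $(e_1A)^a\to U$, $(z_i)\mapsto\sum_ir_iz_i$, on the four parts of~\eqref{eq:P1}. The $a$ copies of the first part map bijectively onto $\langle r_i,r_iv_k\rangle$. The second and third parts are annihilated, because $rw=0$ and $rs=0$. The copies of the fourth part map onto $e_2J_BA$. Under~\eqref{eq:isos}, this last map becomes
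\[
Z_1^{amc}\longrightarrow F(e_2J_B),\qquad(z_{ikj})\longmapsto\sum t_{ikj}z_{ikj}.
\]
It is the image under $F$ of the projective cover of $e_2J_B$, so its kernel is $F(\Omega^2S_2')$. Altogether,
\[
\Omega U\cong Z_2^{am}\oplus F(\Omega S_1')^a\oplus F(\Omega^2S_2').
\]
By~\eqref{eq:pd}, this module has projective dimension at most $g+1$. Hence $\pdim S_2\leq g+3$.

Finally, $\Omega S_1=V\oplus e_1J_BA$ with $V=e_1H\oplus\langle w_1,\dots,w_m\rangle$. Here $V=\sum_k(v_kA+w_kA)$ is a submodule, and there is an exact sequence
\[
0\to(e_2A)^m\to V\to S_2^m\to0.
\]
Since $e_1J_BA\cong F(\Omega S_1')$, we obtain $\pdim S_1\leq g+4$.
\end{proof}

\begin{corollary}\label{cor:two}
The quivers $Q_{4,8}$, $Q_{6,6}$, $Q_{3,12}$ and $Q_{2,16}$ are unbounded.
\end{corollary}

\begin{proof}
Take $p=4$ and $a=m=c=2$. Proposition~\ref{prop:step} turns an algebra of finite global dimension on $Q_{4,8}$ into an algebra of larger finite global dimension on $Q_{8,4}$. This is again $Q_{4,8}$ after exchanging the two vertices. Starting from the algebra in Example~\ref{ex:quadratic}, we can repeat the step indefinitely.

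For the other quivers, apply the proposition once more, with $(p,a,m,c)$ equal to $(4,2,1,4)$, $(8,1,2,2)$ and $(8,1,4,1)$. This passes from $Q_{4,8}$ to $Q_{6,6}$, and from $Q_{8,4}$ to $Q_{12,3}$ and $Q_{16,2}$.
\end{proof}

\section{Quivers with more vertices}\label{sec:general}

We first introduce an operation on quivers that preserves the finiteness of $g$, and then prove the four theorems from the introduction.

\subsection{Splitting at a vertex}

Let $z$ be a vertex of a quiver $Q$ without loops. Let $L$ be a set of arrows ending at $z$ and $R$ a set of arrows starting at $z$. Remove the arrows in $L\cup R$, and add an arrow $[\lambda\rho]$ parallel to each path $\lambda\rho$ that is not closed, where $\lambda\in L$ and $\rho\in R$. We say that the resulting quiver $Q'$ is obtained by \Dfn{splitting}. It has no loops.

Three special cases will be used. For $L=\emptyset$ we delete arrows. For $|L|=|R|=1$ we replace a simple path of length two by an arrow. If $L\cup R$ contains all arrows at $z$, then $z$ becomes isolated, and we say that we \Dfn{bypass} $z$. Isolated vertices do not affect unboundedness, and we ignore them.

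\begin{proposition}\label{prop:split}
For every algebra $B$ on $Q'$ there is an algebra $A$ on $Q$ with
\[
\gldim B\leq\gldim A\leq\gldim B+2.
\]
In particular, $Q$ is unbounded if $Q'$ is.
\end{proposition}

\begin{proof}
We denote arrows in $L$, arrows in $R$ and the remaining arrows of $Q$ by $\lambda$, $\rho$ and $\mu$, respectively. Let $\hat A$ be the quotient of $KQ$ by all paths $\lambda\mu$, all paths $\mu\rho$ and all closed paths $\lambda\rho$. Put $\sigma(\mu)=\mu$ and $\sigma([\lambda\rho])=\lambda\rho$. Let $X$ consist of $R$ and the trivial paths, let $Y$ consist of $L$ and the trivial paths, and let $E=R$.

In a non-zero path of $\hat A$, each $\lambda$ is the last arrow or is followed by some $\rho$. Similarly, each $\rho$ is the first arrow or is preceded by some $\lambda$. This gives (F1).

The arrows of $Q'$ at $z$ are all of the form $\mu$. So if $x$ is trivial, we may take $\xi=\rho$, $\sigma(\mu)$ or $0$ for $\alpha=\rho$, $\mu$ or $\lambda$, respectively. If $x=\rho$, we take $\xi=\sigma([\lambda\rho])$ when $\alpha=\lambda$ and $[\lambda\rho]$ exists, and $\xi=0$ otherwise. The other half of (F2) is the mirror image. Property (F3) holds because no arrow in $R$ ends at $z$ and $\mu\rho=0$. Thus we have a frame, and Lemma~\ref{lem:basis} provides $A$.

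The basis elements starting at a vertex $j\neq z$ have trivial $x$. Hence $\rho A\cong e_jA$ if $\rho$ ends at $j$. So $H$ is projective and $\pdim Z\leq1$. Lemma~\ref{lem:syzygy} gives $\gldim B\leq\gldim A$ and $\pdim F(M)\leq\gldim B+1$ for all $M$.

The image under $F$ of the simple $B$-module at $i$ has as a basis the elements of $Y$ starting at $i$. For $i=z$ it is $S_z$. For $i\neq z$ it has top $S_i$, and all other composition factors are $S_z$. Therefore $\pdim S_i\leq\gldim B+2$ for all $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
Bypassing a vertex $z\notin\{i,j\}$ sends the simple paths between $i$ and $j$ injectively to simple paths of the new quiver. We bypass all such vertices in turn and delete surplus arrows, to arrive at $Q_{p,q}$.

We may assume that $p\leq q$. Then $p\geq2$ and $pq\geq36$ imply that $Q_{p,q}$ contains one of $Q_{2,16}$, $Q_{3,12}$, $Q_{4,8}$ and $Q_{6,6}$. By Corollary~\ref{cor:two} and Proposition~\ref{prop:split}, the quiver $Q$ is unbounded. Theorem~\ref{thm:known}(1) gives $d(Q)=\infty$.
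\end{proof}

\subsection{Thick cycles}

The finite cases rest on a trace argument, like the proof of the no-loop theorem in~\cite{HZ}.

\begin{proposition}\label{prop:bounded}
Let $Q$ be a thick cycle with $n$ vertices and at most one multiplicity greater than $1$. Every algebra $A=KQ/I$ of finite global dimension has Loewy length at most $3n-2$.
\end{proposition}

\begin{proof}
We may assume that only the arrows from $0$ to $1$ can be multiple. Let $V$ be their span, and let $\pi$ be the unique simple path from $1$ to $0$. For each vertex $i$, write $\pi=\pi_i'\pi_i''$, where $\pi_i'$ ends at $i$. The closed paths of length $n$ at $i$ are the paths $\pi_i''b\pi_i'$, with $b$ an arrow from $0$ to $1$.

Define a linear map $T\colon KQ\to V$ by sending $\pi_i''b\pi_i'$ to $b$ and all other paths to zero. It is invariant under rotation of closed paths, so it vanishes on $[KQ,KQ]$. By Theorem~\ref{thm:known}(2), each $b\pi$ lies in $I+[KQ,KQ]$. Hence
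\[
V=T(I)=\sum_iT(e_iIe_i).
\]

Let $\rho\in e_iIe_i$. Then $\rho-\pi_i''T(\rho)\pi_i'$ is a combination of closed paths of length at least $2n$. Multiplying by $\pi_i'$ on the left and by $\pi_i''$ on the right shows that, in $A$,
\[
\pi T(\rho)\pi\in\pi V\pi\cdot\rad A.
\]
Thus $\pi V\pi\subseteq\pi V\pi\cdot\rad A$. As the radical is nilpotent, $\pi V\pi=0$. Every path of length $3n-2$ has a subpath $\pi b\pi$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
Proposition~\ref{prop:bounded} shows that (3) implies (1), and Theorem~\ref{thm:known}(1) shows that (1) implies (2). Suppose that (3) fails and choose $i$ with $m_i\geq2$. There are $m_i$ simple paths from $i$ to $i+1$, and $\prod_{j\neq i}m_j\geq2$ simple paths back. By Theorem~\ref{thm:paths}, condition (2) fails.
\end{proof}

\begin{remark}\label{rem:open}
Let $p\leq q$. Both $d(Q_{p,q})$ and $g(Q_{p,q})$ are finite for $p\leq1$. Both are infinite if $Q_{p,q}$ contains one of the quivers in Corollary~\ref{cor:two}. We have not decided the thirty remaining cases, which are $p=2$ with $q\leq15$, $p=3$ with $q\leq11$, and $p\in\{4,5\}$ with $q\leq7$.
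\end{remark}

\subsection{Balanced quivers}

A \Dfn{tour} is a cyclic word of length at least two in which no two consecutive letters are equal. Its quiver $Q(W)$ has the letters as vertices, and one arrow for each pair of consecutive positions of the word $W$. By Euler's theorem, every connected balanced quiver without loops and with at least one arrow has this form. A \Dfn{subtour} is a tour obtained by deleting positions.

\begin{lemma}\label{lem:subtour}
If $W'$ is a subtour of $W$ and $Q(W')$ is unbounded, then so is $Q(W)$.
\end{lemma}

\begin{proof}
The arrows of $Q(W')$ correspond to arrow-disjoint paths in $Q(W)$, none of which is closed. From each of them extract a simple path with the same endpoints. Delete all other arrows, and shorten each simple path to an arrow by splittings with $|L|=|R|=1$. Now apply Proposition~\ref{prop:split}.
\end{proof}

\begin{lemma}\label{lem:patterns}
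The quivers of the following tours are unbounded, where different symbols denote different letters.
\begin{enumerate}
\item $(xy)^6$.
\item $zy_1zy_2zy_3zy_4$.
\item $(x_1x_2\cdots x_6)^2$.
\item $(x_1y_1z_1y_1)(x_2y_2z_2y_2)\cdots(x_6y_6z_6y_6)$.
\item $x_1x_2\cdots x_{13}x_{14}x_{13}\cdots x_2$.
\end{enumerate}
The same holds for the complete quiver on four vertices, which has one arrow for each ordered pair of distinct vertices.
\end{lemma}

\begin{proof}
The quiver in (1) is $Q_{6,6}$. Bypassing $z$ in (2) gives the complete quiver on four vertices. Bypassing one of its vertices leaves two arrows for each ordered pair of the remaining three. Bypassing another leaves $2+2\cdot2=6$ arrows in each direction.

In (3) there are eight simple paths from $x_1$ to $x_4$ and eight back, so Theorem~\ref{thm:paths} applies. In (4), bypassing $y_i$ and then $z_i$ produces two arrows from $x_i$ to $x_{i+1}$. Doing this for all $i$ gives the quiver in (3).

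In (5), delete the second occurrence of $x_7$ and the first occurrence of $x_8$. The quiver of this subtour contains paths $x_6\to x_7\to x_9$ and $x_9\to x_8\to x_6$, and has no other arrows at $x_7$ or $x_8$. Bypassing $x_9$ creates an arrow $x_7\to x_8$ and a path $x_7\to x_{10}\to x_8$. Continuing with $x_{10},\dots,x_{14}$, we obtain six arrows $x_7\to x_8$ in total. In the same way, bypassing $x_6,x_5,\dots,x_1$ gives six arrows $x_8\to x_7$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:balanced}]
Write $Q=Q(W)$. By Lemma~\ref{lem:subtour}, it suffices to find a subtour of one of the types in Lemma~\ref{lem:patterns}.

Suppose that some letter occurs at least $16$ times. Among the letters that follow these occurrences, either four are distinct or one appears six times. This gives a subtour of type (2) or (1).

Otherwise every letter occurs at most $15$ times. The length of $W$ exceeds the number of letters by at least $N$, so at least $N/14$ letters are repeated. Cut $W$ open to a linear word. For a repeated letter $x$, let $x^+$ be the letter following its first occurrence. The set $\{x,x^+\}$ meets $\{y,y^+\}$ for at most $32$ repeated letters $y$. So we can choose at least $N/448$ repeated letters $x$ for which the sets $\{x,x^+\}$ are pairwise disjoint.

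To each chosen letter attach the interval between its first two occurrences. Any two of these intervals are crossing, disjoint or nested. If $N$ is large enough, Ramsey's theorem gives $14$ of them that are pairwise in the same position. Crossing intervals yield a subtour of type (3), and nested intervals yield one of type (5). Disjoint intervals yield one of type (4): from twelve of them, keep alternately the single letter $x$ and the three letters $xx^+x$. This proves the first statement.

A connected symmetric quiver is balanced and satisfies $|Q_0|\leq|Q_1|/2+1$. So $|Q_1|-|Q_0|<N$ holds for only finitely many of them.

Finally, suppose that $Q$ is connected and symmetric with at least $20$ vertices. Choose a spanning tree of the underlying graph. If it has at least four leaves, fix four of them and bypass all other vertices. The tree paths between these leaves become arrows, so the result contains the complete quiver on four vertices. If the tree has at most three leaves, it consists of at most three paths issuing from one vertex, with at least $19$ edges in total. The two longest form a path with at least $14$ vertices. Thus $Q$ contains the quiver of type (5). In both cases $Q$ is unbounded.
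\end{proof}

\begin{example}
The quiver of the Auslander algebra of $K[x]/(x^n)$ is the line with $n$ vertices and one arrow in each direction between neighbours. It has no multiple arrows, and any two vertices are joined by only one simple path in each direction. Nevertheless, by Lemma~\ref{lem:patterns}(5), it carries algebras of arbitrarily large finite global dimension for every $n\geq14$.
\end{example}

\subsection{Coverings}

A \Dfn{covering} of $Q$ is a surjective morphism of quivers $\tilde Q\to Q$ that is bijective on the outgoing arrows and on the incoming arrows at each vertex. By an oriented cycle we mean a closed path of positive length with no repeated vertex apart from its endpoints, considered up to rotation.

\begin{proof}[Proof of Theorem~\ref{thm:covers}]
Condition (1) says that no vertex has two outgoing arrows inside its strongly connected component. This property passes to coverings. Assume that it holds, and let $A$ be an algebra of finite global dimension on a finite covering $\tilde Q$ with $n$ vertices.

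The strongly connected components of $\tilde Q$ are oriented cycles or single vertices, say of sizes $n_1,\dots,n_k$. So $A$ is an iterated triangular matrix algebra whose diagonal blocks are Nakayama algebras. By Theorem~\ref{thm:known}(3) and~(4), the blocks have finite global dimension and
\[
\gldim A\leq\sum_{i=1}^k(2n_i-2)+k-1\leq2n-2.
\]
A non-zero path has at most $2n_i-2$ arrows in the $i$-th component, and at most $k-1$ further arrows. So the dimension of $A$ is bounded as well. Thus (1) implies (2), and (2) implies (3) by Theorem~\ref{thm:known}(1).

If (1) fails, there are two oriented cycles $C$ and $C'$ that leave a vertex $z$ by different arrows. Let $\tilde Q$ have vertex set $Q_0\times\ZZ/6\ZZ$. Lift each arrow $i\to j$ to the arrows $(i,\ell)\to(j,\ell+1)$ if $i=z$, and to the arrows $(i,\ell)\to(j,\ell)$ otherwise. The eight products of three factors from $\{C,C'\}$ lift to distinct simple paths from $(z,0)$ to $(z,3)$, and also from $(z,3)$ to $(z,0)$. By Theorem~\ref{thm:paths}, the covering $\tilde Q$ is unbounded.
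\end{proof}

\end{document}
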